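\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\cB}{{\cal B}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cT}{{\cal T}}
\newcommand{\hE}{\hat E}
\newcommand{\hf}{\tfrac12}
\begin{document}
\begin{center}
{\Large \bf Nonperturbative interaction in $q\bar q$ bound states\\ at order $1/m^3$\\}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We derive the complete $1/m^3$ heavy quark-antiquark potential of quenched QCD in terms of Wilson loops, together with six exact relations that Poincar\'e invariance imposes on it.
\end{abstract}

\section{Introduction}
A bound state of two heavy quarks involves three separated scales: the mass $m$, the momentum $mv$ and the energy $mv^2$. Non Relativistic QCD (NRQCD) \cite{nrqcd} removes the first one perturbatively and leaves an expansion in $1/m$ with calculable coefficients. The second one cannot be handled in this way when $mv\sim\Lambda_{\rm QCD}$. The interaction has then to be expressed through gauge-invariant gluonic averages, to be evaluated on the lattice or in a model of the vacuum.

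Building on \cite{ef,gromes,bbp}, Brambilla and Vairo \cite{bv} wrote the spin and velocity dependent $1/m^2$ potentials, with their matching coefficients, in terms of a distorted Wilson loop. A $1/m$ potential was found later \cite{bpsv}, and Pineda and Vairo \cite{pv} completed the order $1/m^2$. To our knowledge this is still the highest order available. It is the input of the string calculations \cite{est} and of the recent continuum lattice determination \cite{ew}. At order $1/m^3$ there are perturbative results, see \cite{emp} and refs.\ therein. It was noted in \cite{bgv} that the Poincar\'e constraints on the $1/m$ potential cannot be written down without the $1/m^3$ terms.

In the power counting of \cite{bv} these terms lie beyond the order $v^4$. For $1/r\sim\Lambda_{\rm QCD}\sim mv$, however, dimensional analysis gives them the size $\Lambda_{\rm QCD}^4/m^3\sim mv^4$. In this regime they belong to the order $v^4$ interaction, along with the kinetic correction ${\bf p}^4/8m^3$.

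In this paper we obtain the whole $1/m^3$ potential, spin dependent and spin independent, for unequal masses. It is given by static Wilson loops with field insertions, and its spin and momentum dependent parts contain no matching coefficient other than $c_F$. We then derive the next order of the relations of \cite{gromes,bbp}. They fix six of the fourteen new radial functions and tie them to the $1/m$ potential. Finally, we test the result in three cases where the answer is known.

\section{The heavy quark interaction at order $1/m^3$}
We use the Hamiltonian matching of \cite{bpsv,pv}, under the same hypotheses. There are no light quarks, the static ground state is nondegenerate and separated by a gap, and we work order by order in $1/m$. We take $r=|{\bf x}_1-{\bf x}_2|>0$, so that four-quark operators do not contribute. Products of fields are understood to be regularized, and $c$-number terms $\delta^3(0)$ are dropped as in dimensional regularization.

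\begin{itemize}
\item{\it Step 1}. The NRQCD Hamiltonian. We absorb $g$ in the fields. ${\bf E}_1$, ${\bf B}_1$ stand for $g{\bf E}({\bf x}_1)$, $g{\bf B}({\bf x}_1)$, and ${\bf E}_2$, ${\bf B}_2$ for $-g{\bf E}^T({\bf x}_2)$, $-g{\bf B}^T({\bf x}_2)$. The indices $a,b,c$ denote a pair $(j,k)$ of a particle label and a Cartesian index. The indices $\alpha,\beta,\gamma$ denote a pair $(j,l)$ attached to a spin or to a magnetic field. We write $\mu_a=\mu_j=1/m_j$, and all indices that are not free are summed. The Lagrangian of \cite{manohar} gives $H=H_0+H_1+H_2+H_3$, where $H_0$ is the Yang--Mills Hamiltonian with two static sources and
\begin{align}
H_1&=-\hf\mu_aD_a^2-\cB_\alpha S_\alpha,\qquad\qquad
H_2=Y-\tfrac i2S_\alpha\{D_a,e_{a\alpha}\},\label{h12}\\
H_3&=-\sum_j\mu_j^3\Big[\tfrac18{\bf D}^4+\tfrac14c_{W1}\{{\bf D}^2,{\bf S}\cdot{\bf B}\}-\hf c_{W2}D^k\,{\bf S}\cdot{\bf B}\,D^k\nonumber\\
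&\qquad\qquad+\tfrac14c_{p'p}({\bf S}\cdot{\bf D}\;{\bf B}\cdot{\bf D}+{\bf D}\cdot{\bf B}\;{\bf S}\cdot{\bf D})\nonumber\\
&\qquad\qquad+\tfrac i8c_M\{D^k,[{\bf D}\times,{\bf B}]^k\}+\tfrac18O_A+{\bf S}\cdot{\bf O}_B\Big]_j.\nonumber
\end{align}
Here $\cB_\alpha=c_F\mu_jB_j^l$. If $a$ and $\alpha$ refer to the same particle, $e_{a\alpha}=\hf c_S\mu_j^2\epsilon^{lkn}E_j^n$; otherwise $e_{a\alpha}=0$. The operator $Y$ is the sum of the Darwin terms $-\frac18c_D\mu_j^2[{\bf D}\cdot,{\bf E}]_j$ and of the three-gluon operator, as in Eq.~(11) of \cite{pv}. Moreover,
\begin{align*}
O_A&=c_{A1}({\bf B}^2-{\bf E}^2)-\hf c_{A2}{\bf E}^2+c_{A3}{\rm Tr}({\bf B}^2-{\bf E}^2)-\hf c_{A4}{\rm Tr}\,{\bf E}^2,\\
{\bf O}_B&=\tfrac i4\left[c_{B1}({\bf B}\times{\bf B}-{\bf E}\times{\bf E})-c_{B2}\,{\bf E}\times{\bf E}\right].
\end{align*}
Each coefficient is that of the particle concerned. The interactions containing ${\bf E}$ start at order $1/m^2$, so identifying ${\bf E}$ with the canonical momentum makes an error of order $1/m^4$. Reparameterization invariance requires \cite{manohar}
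\begin{equation}
c_S=2c_F-1,\qquad c_{W1}-c_{W2}=1,\qquad c_{p'p}=c_F-1.\label{rpi}
\end{equation}
The canonical commutators give $[H_0,D_a]=E_a$ and $[D_j^k,D_j^l]=-i\epsilon^{kln}B_j^n$.

\item{\it Step 2}. Static states and Wilson loops. Let $|0\ra$ be the ground state of $H_0$ at fixed ${\bf x}_1,{\bf x}_2$, with energy $V_0(r)$, and let $\la O\ra=\la0|O|0\ra$. We define
$$
\Delta=H_0-V_0,\qquad Q=1-|0\ra\la0|,\qquad R=Q/\Delta,\qquad \hE_a=E_a+\partial_aV_0,
$$
so that $[\Delta,D_a]=\hE_a$. Two symmetry rules will be used repeatedly.

(T) Time reversal preserves $D_a$, $E_a$ and $|0\ra$, and reverses $B_\alpha$. A matrix element is therefore real or imaginary according to whether it contains an even or an odd number of magnetic fields. In particular $\la0|D_a|0\ra=0$.

(P) By rotation and reflection invariance an axial vector function of ${\bf r}$ vanishes, and a rank two pseudotensor is proportional to $\epsilon^{kln}r^n$.

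Denote by $\la\!\la\cdots\ra\!\ra_c$ the insertions on a rectangular Wilson loop of infinite extent in Euclidean time, connected in the sense of \cite{pv}. This means that $Q$ stands between consecutive insertions. With $\tau_k=t_k-t_{k+1}$, one has
\begin{equation}
\la O_1R^{n_1}O_2\cdots R^{n_s}O_{s+1}\ra=\prod_{k=1}^s\int_0^\infty\! d\tau_k\,\frac{\tau_k^{n_k-1}}{(n_k-1)!}\,\la\!\la O_1(t_1)\cdots O_{s+1}(t_{s+1})\ra\!\ra_c.\label{wl}
\end{equation}
To reach this form we must eliminate covariant derivatives acting on states. Differentiating $\Delta|0\ra=0$, and $\Delta R\chi=\chi$ for $\chi\perp|0\ra$, we get
\begin{equation}
|c\ra\equiv D_c|0\ra=RE_c|0\ra,\qquad D_cR\chi=R(D_c\chi+\hE_cR\chi)-|0\ra\la c|R\chi\ra.\label{rule}
\end{equation}
The potential will be built from the kets
\begin{equation}
u_a=\mu_aR^2E_a|0\ra,\qquad s_\alpha=R\cB_\alpha|0\ra,\qquad w=R\left(\hf\mu_cD_c|c\ra+f\right),\label{kets}
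\end{equation}
where $f=(\partial_cV_0)u_c$. Let $O_{;c}=[D_c,O]$, which is again a local insertion. Eq.~(\ref{rule}) gives
\begin{align}
D_c|a\ra&=R\big(\hE_{a;c}|0\ra+\hE_a|c\ra+\hE_c|a\ra\big)-|0\ra\la c|a\ra,\nonumber\\
D_cu_a&=R\big(\mu_aD_c|a\ra+\hE_cu_a\big)-|0\ra\la c|u_a\ra,\nonumber\\
D_cs_\alpha&=R\big(\cB_{\alpha;c}|0\ra+\cB_\alpha|c\ra+\hE_cs_\alpha\big)-|0\ra\la c|s_\alpha\ra,\nonumber\\
w&=R^2\xi,\qquad \xi=\mu_c\big[\hf\hE_{c;c}|0\ra+(\hE_c+\partial_cV_0)|c\ra\big],\label{dkets}\\
D_aw&=R^2\big(D_a\xi+\hE_aR\xi\big)+R\hE_aw-|0\ra\la a|w\ra,\nonumber\\
D_a\xi&=\mu_c\big[\hf\hE_{c;c;a}|0\ra+\hf\hE_{c;c}|a\ra+(\hE_{c;a}+\partial_a\partial_cV_0)|c\ra+(\hE_c+\partial_cV_0)D_a|c\ra\big].\nonumber
\end{align}
Every matrix element of these kets is thus a finite sum of products of loops (\ref{wl}). For instance,
$$
\la w|\cB_\alpha|u_a\ra=\mu_a\mu_c\big\la\big[\hf\hE_{c;c}+E_cR(\hE_c+\partial_cV_0)\big]R^2\cB_\alpha R^2E_a\big\ra .
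$$

\item{\it Step 3}. Decoupling of the gluonic excitations. We use a Schrieffer--Wolff rotation \cite{sw}; related methods are in use for molecules \cite{mol}. Let $\phi({\bf x}_1,{\bf x}_2)$ be the two-particle spinor wave function, $\phi_a=\partial_a\phi$, and $\iota\phi=|0\ra\phi$. The rotation $\exp(\Omega\iota^\dagger-\iota\Omega^\dagger)$, with $\Omega=Q\Omega$, removes the $O(1/m)$ coupling between the ground state and the excitations if
\begin{equation}
H_0\Omega-\Omega V_0=\Delta\Omega-[\Omega,V_0]=-QH_1\iota.\label{omeq}
\end{equation}
An equation of this type is solved in a finite number of iterations, because each commutator with $V_0$ removes a derivative. Since
$$
-QH_1\iota\phi=\mu_a|a\ra\phi_a+\hf\mu_cQD_c|c\ra\phi+\cB_\alpha|0\ra S_\alpha\phi,
$$
the solution is
\begin{equation}
\Omega\phi=u_a\phi_a+w\phi+s_\alpha S_\alpha\phi.\label{om}
\end{equation}
The remaining coupling is $O(1/m^2)$. It is removed by a second block off-diagonal rotation of that order, which changes the diagonal block only at order $1/m^4$. The first rotation maps $\iota$ into $\iota+\Omega-\hf\iota N$, with $N=\Omega^\dagger\Omega$. The omitted terms are $O(1/m^4)$, or else $O(1/m^3)$ and orthogonal to $|0\ra$, so they do not contribute. Taking the matrix element of $H$ and using (\ref{omeq}), we find the quarkonium Hamiltonian $h=V_0+h^{(1)}+h^{(2)}+h^{(3)}+\dots$, with
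\begin{align}
h^{(1)}&=\hf\mu_ap_a^2+V^{(1)},\qquad V^{(1)}=\hf\mu_c\la c|c\ra\equiv(\mu_1+\mu_2)V^{(1,0)},\nonumber\\
h^{(2)}&=\iota^\dagger H_2\iota+\hf(\iota^\dagger H_1\Omega+{\rm h.c.}),\label{h2}\\
h^{(3)}&=\Omega^\dagger H_1\Omega-\hf\{N,h^{(1)}\}+(\Omega^\dagger H_2\iota+{\rm h.c.})+\iota^\dagger H_3\iota.\label{h3}
\end{align}

\item{\it Step 4}. The potential. We introduce the three forms
\begin{align*}
\cK(\chi,\chi')&=\hf\mu_c\la D_c\chi|D_c\chi'\ra-V^{(1)}\la\chi|\chi'\ra,\\
\cF[\chi]&=2\la w|\chi\ra-\partial_c\la u_c|\chi\ra,\\
\cT_\alpha[\chi]&=\la0|e_{c\alpha}|D_c\chi\ra-\la c|e_{c\alpha}|\chi\ra.
\end{align*}
We also set $|d_j\ra={\bf D}_j^2|0\ra$ and $\lambda_{a\alpha}=\im\la E_aRB_\alpha\ra$. Both $\lambda_{a\alpha}$ and the Levi-Civita symbol $\epsilon_{\alpha\beta\gamma}$ are defined to vanish unless all their indices refer to one particle. {\it The complete interaction at order $1/m^3$ is}
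\begin{align}
h^{(3)}={}&-\sum_j\frac{{\bf p}_j^4}{8m_j^3}+p_aM^{(3)}_{ab}p_b+\hf\{p_a,A^{(3)}_{a\alpha}\}S_\alpha+\hf C^{(3)}_{\alpha\beta}\{S_\alpha,S_\beta\}\nonumber\\
&-\la\cB_\alpha R\cB_\beta R\cB_\gamma\ra S_\alpha S_\beta S_\gamma+U^{(3)},\label{main}
\end{align}
where
\begin{align}
M^{(3)}_{ab}={}&\cK(u_a,u_b)+\hf\Big\{\mu_a\big(\cF[D_au_b]-\hf\partial_a\cF[u_b]\big)+(a\leftrightarrow b)\Big\}\nonumber\\
&-\hf\mu_a^3\,\delta_{j_aj_b}\big(\la a|b\ra+\delta_{ab}V^{(1,0)}\big),\label{M}\\[1mm]
A^{(3)}_{a\alpha}={}&\im\Big\{2\cK(u_a,s_\alpha)+\cF[\mu_aD_as_\alpha+\cB_\alpha u_a]\Big\}+\cF\big[e_{a\alpha}|0\ra\big]+\cT_\alpha[u_a]\nonumber\\
&+\epsilon_{\alpha\beta\gamma}\Big\{\la s_\beta|\hf\mu_aD_as_\gamma+\cB_\gamma u_a\ra-\im\la s_\beta|e_{a\gamma}|0\ra\Big\}\nonumber\\
&-\big(c_{W1}-c_{W2}-\hf c_{p'p}\big)\mu_a^3\lambda_{a\alpha},\label{A}\\[1mm]
C^{(3)}_{\alpha\beta}={}&\cK(s_\alpha,s_\beta)-\cF[\cB_\beta s_\alpha]+\im\cT_\alpha[s_\beta],\label{C}\\[1mm]
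U^{(3)}={}&\cK(w,w)-\partial_a\cK(w,u_a)-\tfrac14\mu_c\partial_a\partial_c\big(\la w|D_cu_a\ra-\la D_cw|u_a\ra\big)\nonumber\\
&+\cF\big[Y|0\ra-\hf(\partial_aV^{(1)})u_a\big]-\sum_j\frac{\mu_j^3}8\Big[\la d|d\ra-2\nabla^k\la k|d\ra-2\nabla^2V^{(1,0)}\nonumber\\
&\qquad\qquad\qquad+2c_M\,\im\la E^kR\,[{\bf D}\times,{\bf B}]^k\ra+\la O_A\ra\Big]_j.\label{U}
\end{align}
\end{itemize}

To derive these formulas we take the expectation value of (\ref{h3}) in $\phi$ and integrate by parts. With $J_{a\alpha}=\im\phi^\dagger S_\alpha\phi_a$, the functions $M_{ab}$, $A_{a\alpha}$ and $U$ are the coefficients of $\re\phi_a^\dagger\phi_b$, $J_{a\alpha}$ and $|\phi|^2$. Rule (T) selects the real or the imaginary part of each bilinear, and these are reduced with
\begin{align}
2\re\phi_b^\dagger\phi_{ac}&=\re\big[\partial_a(\phi_b^\dagger\phi_c)+\partial_c(\phi_a^\dagger\phi_b)-\partial_b(\phi_a^\dagger\phi_c)\big],\nonumber\\
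2\im\phi_b^\dagger S_\alpha\phi_c&=\partial_bJ_{c\alpha}-\partial_cJ_{b\alpha},\qquad
2\im\phi^\dagger S_\alpha\phi_{bc}=\partial_bJ_{c\alpha}+\partial_cJ_{b\alpha},\label{bil}\\
2\re\phi^\dagger S_\alpha S_\beta\phi_c&=\hf\partial_c(\phi^\dagger\{S_\alpha,S_\beta\}\phi)-\epsilon_{\alpha\beta\gamma}J_{c\gamma}.\nonumber
\end{align}

The first two terms of (\ref{h3}) give $\re\int\la\Omega\phi|(H_1\Omega-\Omega h^{(1)})\phi\ra$. Let $(\chi_n,o_n)$ run over $(u_a,\partial_a)$, $(w,1)$, $(s_\alpha,S_\alpha)$, and let $\hat K=-\hf\mu_cD_c^2-V^{(1)}$. The second derivatives of $o_n\phi$ cancel, and
\begin{align*}
(H_1\Omega-\Omega h^{(1)})\phi&=\sum_n\big[-\mu_c(D_c\chi_n)\partial_c+(\hat K\chi_n)-\cB_\beta S_\beta\chi_n\big]o_n\phi-(\partial_aV^{(1)})u_a\phi,\\
\la\chi|\hat K\chi'\ra&=\cK(\chi,\chi')-\hf\mu_c\partial_c\la\chi|D_c\chi'\ra.
\end{align*}
Consider first the terms without $\cB$. The coefficient of $\re\phi_a^\dagger\phi_b$ is
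$$
\cK(u_a,u_b)+\mu_a\Big[\la w|D_au_b\ra-\la u_b|D_aw\ra+\hf\partial_c\big(\la u_b|D_au_c\ra-\la u_c|D_au_b\ra\big)\Big].
$$
After symmetrization this is the first line of (\ref{M}). The coefficients of $\re\phi^\dagger\phi_a$ and of $|\phi|^2$ are, respectively,
\begin{align*}
&2\cK(w,u_a)+\hf\mu_c\partial_c\big(\la w|D_cu_a\ra-\la D_cw|u_a\ra\big)-\hf\mu_a\partial_a\la w|w\ra-(\partial_bV^{(1)})\la u_a|u_b\ra,\\
&\cK(w,w)-\tfrac14\mu_c\partial_c^2\la w|w\ra-(\partial_aV^{(1)})\la w|u_a\ra.
\end{align*}
In one more integration by parts the derivatives of $\la w|w\ra$ cancel. We are left with the first line of (\ref{U}) and its term in $\partial_aV^{(1)}$.

The terms linear in $\cB$ multiply $J_{a\alpha}$ by
\begin{align*}
\im\Big\{&2\cK(u_a,s_\alpha)+\mu_a\big(\la w|D_as_\alpha\ra+\la s_\alpha|D_aw\ra\big)+2\la w|\cB_\alpha|u_a\ra\\
&+\partial_c\la u_a|\cB_\alpha|u_c\ra-\hf\mu_a\partial_c\big(\la u_c|D_as_\alpha\ra+\la s_\alpha|D_au_c\ra\big)\Big\}.
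\end{align*}
This is the first bracket of (\ref{A}) minus $\hf\mu_a\partial_a\im\cF[s_\alpha]$, and $\cF[s_\alpha]=0$ by (P). The terms quadratic in $\cB$ are
$$
\re\Big\{\big(\la s_\alpha|\hat Ks_\beta\ra-2\la s_\alpha|\cB_\beta|w\ra\big)\phi^\dagger S_\alpha S_\beta\phi-\la s_\alpha|\mu_cD_cs_\beta+2\cB_\beta u_c\ra\,\phi^\dagger S_\alpha S_\beta\phi_c\Big\}.
$$
By the last identity in (\ref{bil}) they give the first two terms of (\ref{C}) and the first $\epsilon$ term of (\ref{A}). The cubic term is displayed in (\ref{main}).

The next contribution is $2\re\int\la\Omega\phi|H_2\iota\phi\ra$, where
$$
H_2\iota\phi=Y|0\ra\phi-iS_\alpha\big(e_{a\alpha}|0\ra\phi_a+t_\alpha\phi\big),\qquad t_\alpha=\hf\{D_c,e_{c\alpha}\}|0\ra .
$$
The pairing of $Y$ with $u_a$ and $w$ gives $\cF[Y|0\ra]$. The pairing of the spin-orbit part with $u_a$ and $w$ adds to $A_{a\alpha}$ the quantity
$$
2\la w|e_{a\alpha}|0\ra-2\la u_a|t_\alpha\ra+\partial_c\big(\la u_a|e_{c\alpha}|0\ra-\la u_c|e_{a\alpha}|0\ra\big).
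$$
Its pairing with $s_\beta$ adds $\im(2\la s_\beta|t_\alpha\ra-\partial_c\la s_\beta|e_{c\alpha}|0\ra)$ to $C_{\alpha\beta}$, and also gives the second $\epsilon$ term of (\ref{A}). The other pairings vanish by (T). Since $\partial_c\la0|e_{c\alpha}|\chi\ra-2\la t_\alpha|\chi\ra=\cT_\alpha[\chi]$, these are the terms in $e$ of (\ref{A}) and (\ref{C}).

For $\iota^\dagger H_3\iota$ we use, particle by particle, ${\bf D}^2\iota\phi=|0\ra\nabla^2\phi+2|k\ra\phi_k+|d\ra\phi$ and $\la0|d\ra=-2V^{(1,0)}$. The norm of this vector gives
$$
\iota^\dagger{\bf D}^4\iota={\bf p}^4+4p^k\big(\la k|l\ra+\delta^{kl}V^{(1,0)}\big)p^l+\la d|d\ra-2\nabla^k\la k|d\ra-2\nabla^2V^{(1,0)}.
$$
By (P), $\la{\bf B}\ra=\la{\bf O}_B\ra=0$ and $\lambda$ is antisymmetric in its Cartesian indices. The operators multiplying $c_{W1}/4$, $-c_{W2}/2$ and $c_{p'p}/4$ then have expectation values $4$, $2$ and $-2$ times $\lambda_{a\alpha}J_{a\alpha}$. The $c_M$ and $O_A$ terms multiply $|\phi|^2$. This accounts for all the remaining terms of (\ref{M})--(\ref{U}).

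Notice the following.

1) The three-spin term reduces to the usual structures. Its coefficient is imaginary and antisymmetric in $\alpha,\gamma$, so the spin algebra turns it into
\begin{align*}
&\tfrac18\epsilon^{ikl}\,\im\la\cB_1^iR\cB_1^kR\cB_1^l\ra\\
&\quad+\epsilon^{ikn}S_1^nS_2^l\,\im\big\la\cB_1^iR\cB_1^kR\cB_2^l+\hf\cB_1^iR\cB_2^lR\cB_1^k\big\ra+(1\leftrightarrow2).
\end{align*}
The components of $C_{\alpha\beta}$ on a single particle are spin independent.

2) Each $p_j$ and each $S_j$ comes with its own factor $1/m_j$. With ${\bf L}_j={\bf r}\times{\bf p}_j$, the coefficient of $1/m_1^3$ therefore contains the four structures $1$, ${\bf p}_1^2$, ${\bf L}_1^2$, ${\bf L}_1\cdot{\bf S}_1$. That of $1/(m_1^2m_2)$ contains these four and also ${\bf p}_1\cdot{\bf p}_2$, ${\bf L}_1\cdot{\bf L}_2$, ${\bf L}_2\cdot{\bf S}_1$, ${\bf L}_1\cdot{\bf S}_2$, ${\bf S}_1\cdot{\bf S}_2$ and the tensor operator. The rest follows from $1\leftrightarrow2$. This makes fourteen radial functions.

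3) $M^{(3)}$ contains no matching coefficient. By (\ref{rpi}), {\it the spin dependent part depends on $c_F$ alone}. Both involve loops with at most four insertions, while $U^{(3)}$ needs up to six.

4) As at lower orders, the potential is defined up to unitary transformations. A generator $Z$ of order $1/m^3$ shifts $h^{(3)}$ by $[V_0,Z]$, i.e.\ by terms containing derivatives of the static potential. The two rotations of Step 3 fix our choice.

\section{Poincar\'e invariance}
The known relations follow from boosting the Wilson loop \cite{gromes,bbp,bgv}; integral constraints of similar origin hold for conformal line defects \cite{defect}. We use the operator form of this idea. As at order $1/m^2$, the regularization must respect the Poincar\'e algebra.

Let $\Gamma^i=\int d^3x\,({\bf x}-\hf{\bf x}_1-\hf{\bf x}_2)^i\,T^{00}({\bf x})$ be the boost generator of the gluon field about the midpoint. Let $\rho_1^i=-\rho_2^i=r^i/2$, and $\delta_c^i=\delta^{ik}$ for $c=(j,k)$. We put $\bar D^i=D_1^i+D_2^i$. On other quantities a bar denotes the sum $\bar O^i=\sum_jm_jO_{(j,i)}$.

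All our kets have zero total momentum. On them the gluon momentum equals $i\bar D^i$, and energy conservation gives the first of the relations
\begin{align}
[\Delta,\Gamma^i]&=\bar D^i,& [\Gamma^i,D_c]&=\rho_c^iE_c+\hf\delta^i_cH_0,\label{g1}\\
[\Gamma^i,\cB_\alpha]&=\rho_j^i[\Delta,\cB_\alpha]+ic_Fz^i_\alpha,& [\Gamma^i,E_j^k]&=\rho_j^i[\Delta,E^k_j]+i\epsilon^{ikl}B_j^l,\label{g2}
\end{align}
where $z^i_\alpha=\mu_j\epsilon^{lik}E_j^k$ for $\alpha=(j,l)$. The second relation is the local form of $[H_0,D_c]=E_c$. Eqs.~(\ref{g2}) follow from (\ref{g1}) by the Jacobi identity, on writing $B$ as a commutator of two $D$'s and $E$ as $[H_0,D]$.

$CP$ invariance gives $\la\Gamma^i\ra=0$, hence $\Gamma^i|0\ra=R\bar D^i|0\ra=\bar u^i$. Define
$$
X_b^i=\bar D^iu_b+\mu_bD_b\bar u^i,\qquad X^i_\alpha=\bar D^is_\alpha+\cB_\alpha\bar u^i .
$$
Commuting $\Gamma^i$ to the right we obtain
\begin{align}
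\Delta(\Gamma^i-\rho_b^i\Delta)u_b&=X_b^i+\mu_b\big(\hf\delta_b^iV_0-\rho_b^i\partial_bV_0\big)|0\ra,\nonumber\\
\Delta(\Gamma^i-\rho_\alpha^i\Delta)s_\alpha&=X_\alpha^i+ic_Fz^i_\alpha|0\ra.\label{boost}
\end{align}
The components of (\ref{boost}) along $|0\ra$ are the relations of \cite{bbp} and \cite{gromes}. The new relations come from the orthogonal components. They involve the second order coefficients, which from (\ref{h2}) are
\begin{equation}
M^{(2)}_{ab}=-\mu_a\la a|u_b\ra,\qquad A^{(2)}_{a\alpha}=\la e_{a\alpha}\ra-2\mu_a\im\la a|s_\alpha\ra.\label{second}
\end{equation}

We need one auxiliary identity. From (\ref{kets}),
$$
\cF[\chi]=2\la f|R|\chi\ra+\cF_0[\chi],\qquad\cF_0[\chi]=-\mu_c\la c|D_cR\chi\ra .
$$
For $\chi\perp|0\ra$ we have $R\Delta\Gamma^i\chi=\Gamma^i\chi-|0\ra\la\bar u^i|\chi\ra$. In $\cF_0$ the last term cancels the $V^{(1)}$ part of $2\cK(\bar u^i,\chi)$. Since $D_c\bar u^i=\Gamma^i|c\ra-[\Gamma^i,D_c]|0\ra$, it follows that
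$$
2\cK(\bar u^i,\chi)+\cF_0[\Delta\Gamma^i\chi]=\mu_c\big(\la c|[\Gamma^i,D_c]|\chi\ra-\la0|[\Gamma^i,D_c]|D_c\chi\ra\big).
$$
We insert (\ref{g1}) and use $\la0|D_c\chi\ra=-\la c|\chi\ra$ and $\la0|\hE_c|D_c\chi\ra=\la c|\hE_c\chi+D_c\Delta\chi\ra$. For either particle $j$ the result is
\begin{align}
2\cK(\bar u^i,\chi)+\cF_0[\Delta(\Gamma^i-\rho_j^i\Delta)\chi]={}&\mu_c\big(\delta_c^iV_0-2\rho_c^i\partial_cV_0\big)\la c|\chi\ra\nonumber\\
&+\mu_c(\rho_j-\rho_c)^i\la c|D_c\Delta\chi\ra+\mu_j\la(j,i)|\Delta\chi\ra.\label{key}
\end{align}

\begin{itemize}
\item{\it The momentum dependent potentials}. Let $b$ refer to particle $j$. By translation invariance, Eq.~(\ref{M}) gives
$$
\bar M^{(3)i}_b=\cK(\bar u^i,u_b)+\hf\cF[X^i_b]-\tfrac14\mu_b\partial_b\cF[\bar u^i]-\hf\mu_b^2\big(\la(j,i)|b\ra+\delta_b^iV^{(1,0)}\big).
$$
Apply (\ref{key}) with $\chi=u_b$, for which $\Delta\chi=\mu_b|b\ra$. Its last term cancels $\la(j,i)|b\ra$. In the preceding one only the other particle contributes. For that particle $D_c$ and $D_b$ commute, so that $\la c|D_c|b\ra=\partial_bV^{(1,0)}$. Therefore
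\begin{align}
\bar M^{(3)i}_b+\big(\hf\delta_c^iV_0-\rho_c^i\partial_cV_0\big)M^{(2)}_{cb}={}&\big(\mu_1\mu_2\,\rho_b^i\partial_b-\hf\mu_b^2\delta_b^i\big)V^{(1,0)}\nonumber\\
&-\tfrac14\mu_b\partial_b\cF[\bar u^i]+\la f|R|X_b^i\ra.\label{rel1}
\end{align}
For $j=1$ this equation has two tensor structures, $\delta^{ik}$ and $\hat r^i\hat r^k$, and two mass structures, $\mu_1^2$ and $\mu_1\mu_2$. It thus contains four relations.

\item{\it The spin-orbit potentials}. Let $\alpha=(j,l)$ and $\ell=\mu_j^2\lambda_{(j,i)\alpha}$, and note that $\bar e^i_\alpha=\hf c_Sz^i_\alpha$. We evaluate the barred sum of (\ref{A}) term by term. Eq.~(\ref{key}) with $\chi=s_\alpha$, where the terms in $\rho$ on the right vanish by (P), gives
$$
\im\big\{2\cK(\bar u^i,s_\alpha)+\cF_0[X^i_\alpha]\big\}=V_0\,\mu_c\delta_c^i\,\im\la c|s_\alpha\ra+c_F\ell-c_F\cF_0\big[z^i_\alpha|0\ra\big].
$$
Next, $Rz^i_\alpha|0\ra=\mu_j\epsilon^{lik}D_j^k|0\ra$. Commuting the two derivatives in $\cF_0$ we find
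$$
\cF_0\big[z^i_\alpha|0\ra\big]=-\mu_j\epsilon^{lik}\nabla_j^kV^{(1)}-2\ell .
$$
From $\bar u^i=\Gamma^i|0\ra$, Eqs.~(\ref{g1}), (\ref{g2}) and the rules (T), (P),
$$
\cT_\alpha[\bar u^i]=-\la0|[\Gamma^i,e_{c\alpha}]|c\ra-\la e_{c\alpha}[\Gamma^i,D_c]\ra=-\hf c_S\ell-\hf V_0\,\delta^i_c\la e_{c\alpha}\ra .
$$
In the $\epsilon$ terms we write $\hf\bar D^is_\gamma+\cB_\gamma\bar u^i=X^i_\gamma-\hf[\Delta,\Gamma^i]s_\gamma$ and use (\ref{boost}). The antisymmetry in $\beta,\gamma$ removes $\Gamma^i$ and $\rho$, leaving
$$
(c_F-\hf c_S)\,\epsilon_{\alpha\beta\gamma}\,\im\la s_\beta|z^i_\gamma|0\ra=-c_F(c_F-\hf c_S)\,\ell .
$$
Adding up, with $\eta=2c_F-c_S$,
\begin{align}
\bar A^{(3)i}_\alpha+\hf V_0\,\delta_c^iA^{(2)}_{c\alpha}={}&\hf\eta\,\mu_j\epsilon^{lik}\nabla_j^kV^{(1)}+c_S\la f|Rz^i_\alpha|0\ra+2\im\la f|R|X^i_\alpha\ra\nonumber\\
&+\big[\hf\eta(3-c_F)-c_{W1}+c_{W2}+\hf c_{p'p}\big]\ell.\label{rel2}
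\end{align}
For the values (\ref{rpi}), $\eta=1$ and the last line vanishes. This cancellation needs all three relations (\ref{rpi}) and involves every term of (\ref{A}), so it is also a check of that formula.

Denote by $V^{(n,n')}_{L_1S_1}$ and $V^{(n,n')}_{L_2S_1}$ the coefficients of ${\bf L}_1\cdot{\bf S}_1$ and $-{\bf L}_2\cdot{\bf S}_1$ at order $1/(m_1^nm_2^{n'})$. The two mass structures of (\ref{rel2}) then read
\begin{align}
V^{(3,0)}_{L_1S_1}-V^{(2,1)}_{L_2S_1}+\frac1{2r}\frac{dV^{(1,0)}}{dr}+\frac{V_0}2V^{(2,0)}_{L_1S_1}&=V_0'\,\Xi_1,\nonumber\\
V^{(2,1)}_{L_1S_1}-V^{(1,2)}_{L_2S_1}+\frac1{2r}\frac{dV^{(1,0)}}{dr}-\frac{V_0}2V^{(1,1)}_{L_2S_1}&=-V_0'\,\Xi_2,\label{gr}
\end{align}
where $c_F$, $c_S$ are those of the quark and
\begin{align*}
\Xi_j={}&-\frac{c_S}r\la\hat{\bf r}\cdot{\bf E}_j\,R^3\,\hat{\bf r}\cdot{\bf E}_1\ra\\
&-\frac{c_F}r\epsilon^{lik}\hat r^k\,\im\la0|\hat{\bf r}\cdot{\bf E}_j\,R^3\big(\bar D^iRB_1^l|0\ra+B_1^l\bar u^i\big).
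\end{align*}
The first three terms in each of Eqs.~(\ref{gr}) have the form of the Gromes relation, with the $1/m$ potential in place of the static one.
\end{itemize}

{\it Eqs.~(\ref{rel1}) and (\ref{gr}) determine the six ${\bf p}_1^2$, ${\bf L}_1^2$ and ${\bf L}_1\cdot{\bf S}_1$ potentials.} They give them in terms of the potentials that couple the two quarks, of lower order potentials, and of loops with at most three insertions. The 1/m potential enters all six.

\section{Limiting cases}
\begin{itemize}
\item{\it Order $1/m^2$.} Eq.~(\ref{h2}) is Eq.~(18) of \cite{pv} at that order. The potentials measured in \cite{ew} are therefore in the same scheme as (\ref{main}), and the two can be combined without any further transformation.

\item{\it Oscillator case.} The relations of Sec.~3 do not test $U^{(3)}$ and $C^{(3)}$, so we consider a solvable model in one dimension:
$$
H_0=\hf P^2+\hf\omega^2(q-x)^2+\hf kx^2-\hf\omega,\qquad H_1=-\hf\mu\,\partial_x^2-\mu\zeta PS,
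$$
with $S$ a number and $H_2=H_3=0$. In the number basis of the oscillator centered at $x$, $D=\partial_x+\gamma(a^\dagger-a)$ and $P=i\gamma(a^\dagger-a)$, with $\gamma^2=\omega/2$. Hence
$$
u=\frac{\mu\gamma}\omega|1\ra,\qquad s=i\zeta u,\qquad w=\mu\Big(\frac{\sqrt2}8|2\ra+\frac{k\gamma x}{\omega^2}|1\ra\Big).
$$
Eqs.~(\ref{M}), (\ref{C}) and (\ref{U}), without their $H_3$ terms, give
\begin{gather*}
M^{(3)}=\frac{\mu^3}2\Big(1-\frac k{\omega^2}\Big),\qquad C^{(3)}=\frac{\mu^3\zeta^2}2,\\
U^{(3)}=\mu^3\Big(\frac\omega{32}-\frac{3k}{8\omega}+\frac{k^2}{4\omega^3}+\frac{k^2x^2}{4\omega^2}\Big).
\end{gather*}
The exact frequencies satisfy $\omega_+^2+\omega_-^2=\omega^2+\mu(k+\omega^2)$ and $\omega_+^2\omega_-^2=\mu k\omega^2$. Thus $\omega_-^2=\mu k(1-\mu+\mu^2-\mu^2k/\omega^2+\dots)$, which is what $h$ gives with $M^{(2)}=-\mu^2/2$. The $\mu^3$ term of the zero-point energy $\omega_+/2$ is the constant in $U^{(3)}$. Finally, a shift of $P$ shows that the exact spectrum has no term $\mu^3S^2$. In $h$, completing the square with $A^{(2)}=-\mu^2\zeta$ produces $-\mu^3\zeta^2S^2/2$, which cancels $C^{(3)}S^2$.

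\item{\it Abelian case.} Consider the spin-spin potential of two opposite charges at order $\alpha^2$. In Coulomb gauge $|0\ra$ is the photon vacuum, and $|c\ra$, $u_a$, $s_\alpha$ are one-photon states. The three-spin term vanishes. So do the first two terms of (\ref{C}), because they contain a contraction of ${\bf A}$ and ${\bf B}$ at the same point. In $\cT_\alpha$ only the Coulomb field survives, so that $\im\cT_\alpha[s_\beta]=m_c\la e_{c\alpha}\ra A^{(2)}_{c\beta}$. With the Breit values of these two factors we get
\begin{equation}
\frac{c_S^{(1)}c_F^{(2)}\alpha^2}{2m_1^2m_2\,r^4}\big[{\bf S}_1\cdot{\bf S}_2-(\hat{\bf r}\cdot{\bf S}_1)(\hat{\bf r}\cdot{\bf S}_2)\big]+(1\leftrightarrow2).\label{qed}
\end{equation}
In (\ref{h3}) the retardation is attached to the $H_1$ vertex, while in \cite{emp} it is attached to the line carrying $c_S$. To compare the two, let $\Omega'$ solve (\ref{omeq}) with $H_2$ in place of $H_1$. The generator $Z=\Omega^\dagger\Omega'-\Omega'^\dagger\Omega$ replaces $\Omega^\dagger H_2\iota$ by $\iota^\dagger H_1\Omega'$ in (\ref{h3}). It adds $-2(\partial_cV_0)\im\la e_{c\alpha}R^2\cB_\beta\ra$ to $C_{\alpha\beta}$, which doubles (\ref{qed}). The angular average then has the Fourier transform
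$$
-\frac{\pi^2\alpha^2}6\,\frac{c_S^{(1)}c_F^{(2)}}{m_1^2m_2}\,|{\bf k}|\;\boldsymbol\sigma_1\cdot\boldsymbol\sigma_2+(1\leftrightarrow2).
$$
This is Eq.~(3.25) of \cite{emp} for $C_F=1$, $C_A=0$.
\end{itemize}

\section{Conclusions}
We have extended the model-independent and gauge-invariant description of the heavy quark interaction to order $1/m^3$. The result, Eqs.~(\ref{main})--(\ref{U}), is expressed in static Wilson loops through Eqs.~(\ref{wl})--(\ref{dkets}). Poincar\'e invariance reduces its fourteen radial functions to eight and relates them to the $1/m$ potential. The spin dependent part requires no short-distance input beyond the one already needed at order $1/m^2$.

The derivation holds at $r>0$, in quenched QCD and within the $1/m$ expansion. We have not renormalized the new loops, evaluated them on the lattice or in a vacuum model, or compared their non-Abelian one-loop terms with \cite{emp}. Loops with three and four insertions are still very demanding numerically \cite{ew}. Eqs.~(\ref{rel1}) and (\ref{gr}) reduce the number of four-field loops to be measured, and they provide conditions that any model of the QCD vacuum used at this order has to satisfy.

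\end{document}
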